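\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ci}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\V}{Vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\title{Colorful Helly-type Theorems for Volume: Sharp Bounds with Few Color Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider finite families of convex bodies in $\R^d$ such that any $2d$ bodies
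taken from distinct families intersect in volume at least 1. We show that if
there are $2d$ families, then the intersection of one of them has volume at
least $(c/d)^d$. If there are $(2+\varepsilon)d$ families, we obtain
$(c\varepsilon^2/\sqrt d)^d$, which for fixed $\varepsilon$ is optimal up to the
value of $c$. The previous bound in both settings was $d^{-O(d^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

Helly's Theorem says that \emph{finitely many convex sets in $\R^d$ have a
common point as soon as every $d+1$ of them do.} We are concerned with two of
its extensions.

In the \textbf{Colorful Helly Theorem} of Lov\'asz (see \cite{Bar82}), the sets
come in $d+1$ color classes: \emph{if sets of distinct colors always have a
common point, then so do all the sets of some color.}

The \textbf{Quantitative Volume Theorem} of B\'ar\'any, Katchalski and Pach
\cite{BKP82} measures the intersection: \emph{if any $2d$ of the sets intersect
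in volume at least 1, then all of them intersect in volume at least $c_d>0$.}
Nasz\'odi \cite{Nas16} proved this with $c_d=d^{-O(d)}$ and showed that $c_d$
cannot exceed $(C/\sqrt d)^d$. Brazitikos \cite{Bra17} obtained
$c_d=(cd^{-3/2})^d$.

Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN21} proved a common extension
with $3d$ color classes and the bound $d^{-O(d^2)}$. They asked whether $2d$
classes suffice, and whether the bound can be raised to $d^{-O(d)}$. Ivanov
\cite{Iva26} recently settled the first question, again with the bound
$d^{-O(d^2)}$. We show that the two improvements hold simultaneously, and we
find the optimal bound in the original setting of $3d$ classes.

Throughout, $d\ge2$, and $c,C$ denote positive absolute constants whose values
may change. Color classes are finite and non-empty. A \emph{colorful selection}
is a collection of sets taken from distinct classes. We write $\Ball$ for the
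unit ball, $\omega_d$ for its volume, and $\bigcap\Ci$ for the intersection of
a family $\Ci$.

\subsection{Ellipsoids and volume}

By a theorem of Ball \cite{Ball91},
\begin{equation}\label{eq:ball}
\text{every convex body $K\subset\R^d$ contains an ellipsoid of volume }
(c/\sqrt d)^d\,\V(K).
\end{equation}
As in \cite{DFN21}, we work with inscribed ellipsoids and use
\eqref{eq:ball} to pass to volumes. At our level of precision the factor in
\eqref{eq:ball} matters, so we state both versions.

\subsection{Main results: few color classes}

\begin{theorem}[Ellipsoids -- $2d+k$ Color Classes]\label{thm:sharp}
Let $1\le k\le d$, and let $\Ci_1,\dots,\Ci_{2d+k}$ be finite families of
convex bodies in $\R^d$. Suppose that the intersection of every colorful
selection of $2d$ sets contains an ellipsoid of volume 1. Then some
$\bigcap\Ci_i$ contains an ellipsoid of volume
\[
\left(\frac{k}{40d}\right)^{2d}.
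\]
\end{theorem}

For $3d$ classes this gives $1600^{-d}$, where \cite[Theorem~1.1]{DFN21} has
$c^{d^2}d^{-5d^2/2}$. An exponential loss is unavoidable, see
Proposition~\ref{prop:pentagon}.

\begin{cor}[Volume -- $2d+k$ Color Classes]\label{cor:sharp}
Let $1\le k\le d$, and let $\Ci_1,\dots,\Ci_{2d+k}$ be finite families of
convex bodies in $\R^d$ such that every colorful selection of $2d$ sets
intersects in volume at least 1. Then, for some $i$,
\[
\V\Big(\bigcap\Ci_i\Big)\ge \left(\frac kd\right)^{2d}
\left(\frac c{\sqrt d}\right)^d .
\]
\end{cor}

When $k/d$ is bounded from below, this is optimal up to the value of $c$: take
every class to be the example of \cite[Section~3]{Nas16}.

Our second result reaches the smallest possible number of classes.

\begin{theorem}[Ellipsoids -- $2d$ Color Classes]\label{thm:2d}
Let $\Ci_1,\dots,\Ci_{2d}$ be finite families of convex bodies in $\R^d$.
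Suppose that the intersection of every colorful selection of $2d$ sets contains
an ellipsoid of volume 1. Then some $\bigcap\Ci_i$ has volume at least
$(c/\sqrt d)^d$, and hence contains an ellipsoid of volume $(c/d)^d$.
\end{theorem}

\begin{cor}[Volume -- $2d$ Color Classes]\label{cor:2d}
Let $\Ci_1,\dots,\Ci_{2d}$ be finite families of convex bodies in $\R^d$ such
that every colorful selection of $2d$ sets intersects in volume at least 1.
Then $\V(\bigcap\Ci_i)\ge(c/d)^d$ for some $i$.
\end{cor}

One case is not settled here. We expect the bound $(c/\sqrt d)^d$ of
Corollary~\ref{cor:sharp} to hold with exactly $2d$ classes, but we have not
proved this. If the best bound for $2d$ classes is written as
$d^{-\alpha d}$, then our results place $\alpha$ between $1/2$ and $1$, up to
terms that vanish as $d\to\infty$.

\subsection{Earlier results and simple observations}

The number $2d$ cannot be lowered, since any $2d-1$ of the half-spaces bounding
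a tiny cube intersect in infinite volume. A bound of order $d^{-O(d)}$ was known
for $d(d+3)/2$ classes, by Sarkar, Xue and Sober\'on \cite{SXS21}, see also
\cite{DFN21}. The planar case with four classes is due to B\'ar\'any, Miraftab
and Theocharous \cite{BMT26}.

With identical classes, Corollary~\ref{cor:sharp} gives the Quantitative Volume
Theorem with the optimal $c_d=(c/\sqrt d)^d$. Friedland \cite{Fri26} obtained
this order with $O(d)$ sets in place of $2d$. The passage from $O(d)$ sets to
$2d$ is short (compare Lemma~\ref{lem:balanced}), so our contribution is the
colorful statement rather than this special case.

The following observation shows that the loss in Theorem~\ref{thm:sharp} has to
be exponential, however many classes there are.

\begin{proposition}\label{prop:pentagon}
There is a $\rho>1$ with the following property. For every even $d$ there is a
finite family of convex bodies in $\R^d$ such that the intersection of any $2d$
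of them contains an ellipsoid of volume $\rho^d\omega_d$, while $\Ball$ is the
largest ellipsoid in the intersection of all of them.
\end{proposition}

To prove Theorem~\ref{thm:sharp}, we maximize a penalized determinant over
weighted colorful selections. A second variation shows that some color is
unused at the maximum, and a first variation finds the ellipsoid in that color.
Looking for an unused color at an extremal selection is Lov\'asz's idea.
Discarding constraints of small leverage is familiar from Vaidya's cutting plane
method \cite{Vai96}, and second variations are used to bound supports in
\cite{Fri26}.

The proof of Theorem~\ref{thm:2d} builds on Ivanov's \cite{Iva26}. We take from
it the weighting of normals by facet areas, the fact that the weighted number of
colorful cones covering a vector does not depend on the vector, and the use of
Gurvits's inequality in a common extremal position. An affine version of the
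covering identity is also used there to control the heights of the half-spaces.
The new steps are these: the covering cones carry a $c^d$ fraction of the total
weight, their mean apex traces out a convex polytope, and the
Alexandrov--Fenchel inequality bounds the volume of this polytope for a suitable
split of the colors. The covering identity is a form of the fan displacement
rule of \cite{FS97}. The mixed volumes that we meet are known as mixed
functionals or higher-rank mixed volumes, see \cite{Wan25}.

Section~\ref{sec:prelim} collects the quoted results and reduces the problem to
half-spaces. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical inequalities}

We write $h_N$ for the support function of $N$, $N^\circ$ for its polar, and
$\pos$ for the positive hull. For the unattributed facts below, see
\cite{Sch14}.

Let $K$ be a polytope of volume 1. For an outer unit normal $v$ of a facet of
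$K$, let $\mu_K(v)$ be the $(d-1)$-volume of that facet divided by $d$. Then
\begin{equation}\label{eq:mink}
\sum_v\mu_K(v)v=0,\qquad \sum_v\mu_K(v)h_K(v)=1,\qquad
\sum_v\mu_K(v)h_N(v)\ge\V(N)^{1/d}
\end{equation}
for every non-empty compact convex set $N$. The last one is Minkowski's first
inequality. The Rogers--Shephard inequality gives $\V(N-N)\le4^d\V(N)$. For an
origin-symmetric convex body $U$, the inequalities of Bourgain--Milman
\cite{BM87} and Blaschke--Santal\'o give
\begin{equation}\label{eq:santalo}
(c/d)^d\le\V(U)\V(U^\circ)\le\omega_d^2\le(2\pi)^d/d! .
\end{equation}
Let $f(X,Y)$ be a mixed volume of compact convex sets in which all arguments but
two are fixed. Then $f$ is non-negative and bilinear with respect to Minkowski
addition, and the Alexandrov--Fenchel inequality reads
$f(X,Y)^2\ge f(X,X)f(Y,Y)$.

\subsection{Colorful bases}

\begin{theorem}[B\'ar\'any \cite{Bar82}]\label{thm:cara}
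If a vector lies in the positive hull of each of $d$ subsets of $\R^d$, then it
lies in $\pos\{v_1,\dots,v_d\}$ for some choice of $v_i$ from the $i$th subset.
\end{theorem}

\begin{theorem}[Gurvits \cite{Gur06}]\label{thm:gurvits}
Let $\theta_1,\dots,\theta_d$ be independent random unit vectors in $\R^d$ with
$\sum_i\E\,\theta_i\theta_i^T=I_d$. Then
$\E\det(\theta_1,\dots,\theta_d)^2\ge d!/d^d\ge e^{-d}$.
\end{theorem}

The left-hand side is the coefficient of $t_1\cdots t_d$ in
$\det(\sum_it_i\,\E\,\theta_i\theta_i^T)$, so this is the van der Waerden
inequality for mixed discriminants.

\subsection{Reduction to half-spaces}\label{sec:halfspaces}

Every convex body is the intersection of a decreasing sequence of polytopes.
Enlarging the bodies preserves the hypotheses of both theorems, and their
conclusions pass to the limit. So we may assume that the bodies are polytopes.
We then replace each polytope by the half-spaces of its facets, keeping the
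color. This preserves the hypotheses and does not change $\bigcap\Ci_i$.

From now on, each class is therefore a finite family of half-spaces
\[
H=\{x\in\R^d : \ip vx\le b\},\qquad |v|=1,
\]
whose normals positively span $\R^d$. We write the hypothesis as follows, with
$\lambda>0$.
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{The intersection of every colorful selection of $2d$ half-spaces}\\
\text{contains an ellipsoid of volume }\lambda^d\omega_d .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:balanced}
Assume \eqref{eq:hyp}. Let $H_i=\{x:\ip{v_i}x\le b_i\}$, $i\in I$, be a colorful
selection. Let $a_i\ge0$ satisfy $\sum a_iv_i=0$, and put $\beta=\sum a_ib_i$.
\begin{enumerate}[(i)]
\item If $|I|\le2d$, then $\sum a_i|Av_i|\le\beta$ for a matrix $A$ with
$|\det A|=\lambda^d$ that depends only on the selection.
\item We have $\beta\ge\delta\sum a_i$ for some $\delta>0$ that depends only on
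the selection.
\item For every $d$-element set $B\subseteq I$, we have
$|\det(a_iv_i)_{i\in B}|\le(\beta/(\lambda d))^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p+A^T\Ball$ be an ellipsoid of volume $\lambda^d\omega_d$ in
$\bigcap H_i$. Multiply the inequalities $\ip{v_i}p+|Av_i|\le b_i$ by $a_i$ and
add them.

(ii) By Helly's Theorem, the interiors of the $H_i$ have a common point.
Translations do not change $\beta$, so we may take this point as the origin.
Then every $b_i$ is positive.

(iii) Keep this origin and the weights $a_i$, $i\in B$. Minimize $\beta$ over
the remaining weights, subject to $a_i\ge0$ and $\sum a_iv_i=0$. This linear
program has an optimal solution in which at most $d$ of the remaining weights
are non-zero. Thus (i) applies, and the Hadamard and AM--GM inequalities give
\[
\lambda^d|\det(a_iv_i)_{i\in B}|\le\prod_{i\in B}a_i|Av_i|\le(\beta/d)^d .
\qedhere
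\]
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}

By scaling, assume \eqref{eq:hyp} with $\lambda=1$. Put $n=2d+k$,
$\varepsilon=k/d$, and
\[
\eta=\frac{\varepsilon^2}{200},\qquad \Gamma=\frac{800}{\varepsilon^3},\qquad
\kappa=\log\Big(1+\frac2\varepsilon\Big),\qquad
\phi(r)=\min\big\{\kappa,\ \Gamma\max\{r-\eta,0\}^2\big\}.
\]
We will find an ellipsoid of volume $(\eta/8)^d\omega_d$ in some
$\bigcap\Ci_j$. This suffices, as $\eta/8=(k/40d)^2$.

A \emph{state} consists of a half-space $H_i=\{x:\ip{v_i}x\le b_i\}\in\Ci_i$, a
weight $a_i\ge0$ and a vector $y_i\in\Ball$ for each $1\le i\le n$, such that
$\sum a_iv_i=0$. For a state, put
\[
M=\sum_{i=1}^n a_iv_iy_i^T,\qquad \beta=\sum_{i=1}^n a_ib_i,\qquad
\Psi=\log|\det M|-\beta-\sum_{i=1}^n\phi(|y_i|).
\]

There is a state with $\Psi>-\infty$. Indeed, choose linearly independent
$v_1,\dots,v_d$ with weight 1, and balance their sum by the next $d$ classes
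using Theorem~\ref{thm:cara}. Let $y_1,\dots,y_d$ be an orthonormal basis, and
let the other $y_i$ be zero.

By the Cauchy--Binet formula and Lemma~\ref{lem:balanced}(iii), every state
satisfies
\[
|\det M|\le\binom nd\Big(\frac\beta d\Big)^d\le 8^d\Big(\frac\beta d\Big)^d .
\]
Together with Lemma~\ref{lem:balanced}(ii), this shows that $\Psi$ attains its
maximum. Fix a maximizing state. Multiplying all weights by a common factor
cannot increase $\Psi$, so $\beta=d$ and $|\det M|\le8^d$.

Apply the map $x\mapsto M^Tx$ to all half-spaces, and rescale the weights to the
new unit normals. In every state, each $a_iv_i$ is multiplied by the same matrix
$M^{-1}$, and each $a_ib_i$ is unchanged. So $\Psi$ changes by an additive
constant, and volumes grow by a factor of at most $8^d$. We may thus assume that
our maximizing state has $M=I_d$, and it remains to find a ball of radius $\eta$
in some $\bigcap\Ci_j$.

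\begin{lemma}\label{lem:unused}
The set $J=\{i:a_i>0\}$ has fewer than $2d+k$ elements. Moreover, $y_i=r_iv_i$
with $r_i=|y_i|$ for each $i\in J$.
\end{lemma}

\begin{proof}
Let $i\in J$. Replacing $y_i$ by $y\in\Ball$ changes $M$ to
$I_d+a_iv_i(y-y_i)^T$. By maximality,
\begin{equation}\label{eq:vary}
|1+a_i\ip{v_i}{y-y_i}|\le\exp\big(\phi(|y|)-\phi(r_i)\big)
\qquad\text{for all }y\in\Ball .
\end{equation}
The choice $y=r_iv_i$ shows that $y_i=r_iv_i$. Taking the trace of $M$, we get
$\sum_{i\in J}a_ir_i=d$.

First, consider the indices $i\in J$ with $\phi(r_i)=\kappa$. For these,
\eqref{eq:vary} with $y=0$ gives
$a_ir_i\ge1-e^{-\kappa}=2/(2+\varepsilon)$. So their number is at most $d+k/2$.

Let $L$ be the set of the other indices in $J$, and let $i\in L$. Then
$r_i<\eta+\sqrt{\kappa/\Gamma}<1/2$. Hence \eqref{eq:vary} with $y=v_i$ gives
$1+a_i/2\le e^\kappa$, that is, $a_i\le4/\varepsilon$. Using \eqref{eq:vary} with
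$y=rv_i$ for $r$ close to $r_i$, we see that $r_i>\eta$ and
$a_i=\phi'(r_i)=2\Gamma(r_i-\eta)$. Therefore
\begin{equation}\label{eq:light}
q_i:=r_i+\frac{a_i}{2\Gamma}=\eta+\frac{a_i}{\Gamma}
\le\eta+\frac4{\varepsilon\Gamma}=2\eta .
\end{equation}

Let $X$ be the space of those $t\in\R^L$ for which $\sum t_iv_i=0$, so that
$\dim X\ge|L|-d$. For $t\in X$ and small $|s|$, replace $a_i$ by $a_i+st_i$ and
$r_i$ by $r_i+st_i/(2\Gamma)$ for all $i\in L$. This is a state, and its matrix
is
\[
I_d+sA(t)+\frac{s^2}{2\Gamma}\sum_{i\in L}t_i^2v_iv_i^T,
\qquad\text{where }A(t)=\sum_{i\in L}q_it_iv_iv_i^T .
\]
The coefficient of $s^2$ in the expansion of $\Psi$ is
\[
\frac{|t|^2}{2\Gamma}-\frac12\tr A(t)^2-\frac{|t|^2}{4\Gamma},
\]
and it cannot be positive. Thus $|t|^2\le2\Gamma\tr A(t)^2$ on $X$. The quadratic
form $\tr A(t)^2$ is positive semidefinite on $\R^L$ and has trace $\sum q_i^2$.
Summing over an orthonormal basis of $X$, and using \eqref{eq:light} and
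$|L|\le3d$, we obtain
\[
|L|-d\le2\Gamma\sum_{i\in L}q_i^2\le24\Gamma\eta^2d=0.48k .
\]
Altogether, $|J|\le(d+k/2)+(d+0.48k)<2d+k$.
\end{proof}

For $i\in J$, the partial derivative of $\Psi$ with respect to $a_i$ is
$r_i-b_i$. By the Lagrange multiplier rule, there is a point $p$ with
\[
b_i-r_i=\ip{v_i}p\qquad\text{for all }i\in J .
\]
By Lemma~\ref{lem:unused}, there is a color $j\notin J$. Let
$H=\{x:\ip vx\le b\}$ be any member of $\Ci_j$. As $a_j=0$ and $\phi(\eta)=0$,
we may put $H_j=H$ and $y_j=\eta v$ without decreasing $\Psi$. The vectors $v_i$,
$i\in J$, span $\R^d$, so we can write $-v=\sum_{i\in J}t_iv_i$. For small
$s\ge0$, give $H$ the weight $s$, and replace $a_i$ by $a_i+st_i$ for $i\in J$.
The derivative of $\Psi$ at $s=0$ is
\[
\eta-b+\sum_{i\in J}t_i(r_i-b_i)=\eta-b+\ip vp ,
\]
and it is at most zero. This says that $p+\eta\Ball\subset H$. Since
$H\in\Ci_j$ was arbitrary, Theorem~\ref{thm:sharp} follows.

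\subsection{Proof of Theorem~\ref{thm:2d}}

Let $V$ be larger than the volume of every $\bigcap\Ci_i$. We have to show that
$V\ge(c/\sqrt d)^d$.

Fix an ellipsoid of volume 1 for each of the finitely many colorful selections.
In each class, move all half-spaces outwards by the same positive distance,
until their intersection has volume exactly $V$. Then discard those that do not
define a facet. The fixed ellipsoids now lie in the interiors of their
half-spaces, so we may also apply a small generic rotation to each class.
Finally, rescale. We arrive at the following situation.

\emph{The class $\Ci_i$ consists of the half-spaces of the facets of a polytope
$K_i$ of volume 1. Any $d$ facet normals of distinct colors are linearly
independent, and \eqref{eq:hyp} holds with $\lambda^d\omega_d=1/V$.}

Since $\omega_d\le(C/\sqrt d)^d$, it suffices to prove that $\lambda\le Cd$.

Write $\mu_i=\mu_{K_i}$. Consider the hyperplanes spanned by facet normals of
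the polytopes $K_1,\dots,K_{2d}$, and call a vector \emph{generic} if it lies in
none of them. Let $S$ be a list of $d$ colors, with repetitions allowed. A
\emph{transversal} of $S$ is a tuple $\bv=(v_i)_{i\in S}$ that has one facet
normal of $K_i$ for each entry $i$ of the list. Its weight is
\[
w(\bv)=|\det\bv|\prod_{i\in S}\mu_i(v_i).
\]
For a generic $z$, put
\[
D(S)=\sum_{\bv:\ z\in\pos\bv}w(\bv),\qquad W(S)=\sum_{\bv}w(\bv).
\]
We write $S-i+j$ for the list obtained from $S$ by replacing an entry $i$ by
$j$.

\begin{lemma}\label{lem:exchange}
The number $D(S)$ is positive and does not depend on the generic vector $z$. For
every list $R$ of $d-2$ colors and all colors $i,j,l$,
\begin{equation}\label{eq:exchange}
D(R,j,j)\,D(R,i,l)\le4\,D(R,j,i)\,D(R,j,l).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_n$ be a list of $n=d+2$ of our polytopes. Let $\pi$ be the
quotient map of $(\R^d)^n$ by the diagonal $\{(y,\dots,y):y\in\R^d\}$. Normalize
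the volume on the quotient so that its product with $dy$ is Lebesgue measure.
Let $Q_m$ be the image of the copy of $P_m$ in the $m$th factor. For
$t_1,\dots,t_n>0$ and $P=\prod t_mP_m$, we have $\pi(P)=\sum t_mQ_m$.

Each non-empty fiber of $\pi$ in $P$ is a polytope in the variable $y$, and it is
defined by inequalities whose normals are facet normals of the $P_m$. Since $z$
is generic, $\ip zy$ has a unique maximizer on the fiber. A relative interior
point of a face $\prod t_mF_m$ of $P$ is the maximizer of its fiber if and only
if $z$ lies in the sum of the normal cones of the faces $F_m$. Hence $\pi$ maps
the union of the relative interiors of these faces bijectively onto $\pi(P)$.
Only the faces of codimension $d$ contribute to the volume, and each of them
contributes $\V(\pi(\prod F_m))\prod t_m^{\dim F_m}$.

Let $S\subset\{1,\dots,n\}$ have $d$ elements, and consider the monomial
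$\prod_{m\in S}t_m^{d-1}\prod_{m\notin S}t_m^d$. It arises when $F_m=P_m$ for
$m\notin S$, and the $F_m$ with $m\in S$ are facets whose normals form a
transversal $\bv$ with $z\in\pos\bv$. The component of $(y,\dots,y)$ orthogonal
to this face has coordinates $\ip{v_m}y$, $m\in S$. Therefore
\[
\V\Big(\pi\Big(\prod F_m\Big)\Big)=|\det\bv|\prod_{m\in S}\V_{d-1}(F_m)
=d^dw(\bv).
\]
So the coefficient of this monomial in the polynomial $\V(\sum t_mQ_m)$ is
$d^dD(S)$. In particular, $D(S)$ does not depend on $z$. It is positive, since
some transversal is a basis and we may take $z$ in its positive hull.

The quotient has dimension $2+n(d-1)$. Let $f(X,Y)$ be the mixed volume of $X$,
$Y$ and $d-1$ copies of each $Q_m$. We have shown that, for $m\ne m'$, the number
$f(Q_m,Q_{m'})$ equals $D$ of the list with the entries $m$ and $m'$ omitted, up
to a positive factor that depends only on $d$. Take the list $(j,j,i,l,R)$, and
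apply the Alexandrov--Fenchel inequality to $X=Q_1+Q_2$ and $Y=sQ_3+tQ_4$. This
gives
\[
\big(sD(R,j,l)+tD(R,j,i)\big)^2\ge st\,D(R,i,l)\,D(R,j,j).
\]
With $s=D(R,j,i)$ and $t=D(R,j,l)$, we obtain \eqref{eq:exchange}.
\end{proof}

\begin{lemma}\label{lem:fat}
For every list $S$ of $d$ colors, $W(S)\le C^dD(S)$.
\end{lemma}

\begin{proof}
For each $i$, the function $m_i(A)=\sum_v\mu_i(v)|Av|$ is a norm on the space of
matrices. So we may choose $A$ minimizing $\prod_{i\in S}m_i(A)$ subject to
$\det A=1$. Let $\theta_i$, $i\in S$, be independent random unit vectors, where
$\theta_i=Av/|Av|$ with probability $\mu_i(v)|Av|/m_i(A)$. Let $\Theta$ be the
matrix with these columns. Dividing $W(S)$ and $D(S)$ by $\prod m_i(A)$, we get
\[
W:=\E|\det\Theta|\qquad\text{and}\qquad
D:=\E\big[|\det\Theta|\,\mathbf 1_{z\in\pos\Theta}\big],
\]
the latter for almost every $z$.

Differentiating along $e^{sX}A$ with $\tr X=0$ shows that
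$\sum_i\E\,\theta_i\theta_i^T$ is a multiple of the identity. Its trace is $d$,
so it equals $I_d$. As $|\det\Theta|\le1$, Theorem~\ref{thm:gurvits} gives
$W\ge e^{-d}$. It remains to show that $W^2\le C^dD$.

The function $\Lambda(\xi)=\sum_i\log\E\cosh\ip{\theta_i}\xi$ is even, convex and
non-negative. By Jensen's inequality, its mean with respect to the standard
Gaussian measure is at most $d/2$. Hence the origin-symmetric convex body
$U=\{\Lambda\le d\}$ has Gaussian measure at least $1/2$, and so
$\V(U)\ge\frac12(2\pi)^{d/2}\ge1$. For $a\in[0,1]^d$ and $\xi\in U$, independence
gives
\[
\E\,e^{\ip\xi{\Theta a}}\le\prod_i2\,\E\cosh\ip{\theta_i}\xi\le(2e)^d .
\]
Given $z$, choose $\xi_0\in U$ with $\ip{\xi_0}z=h_U(z)$. As $U$ contains
$(\xi_0+U)/2$ and is symmetric, the average of $e^{\ip\xi z}$ over $\xi\in U$ is
at least $2^{-d}e^{h_U(z)/2}$. It follows that
$\E\,e^{h_U(\Theta a)/2}\le(4e)^d$. By the Cauchy--Schwarz inequality,
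\[
W^2\le(4e)^d\,\E\big[(\det\Theta)^2e^{-h_U(\Theta a)/2}\big].
\]
Integrate over $a\in[0,1]^d$ and substitute $z=\Theta a$. Using
\eqref{eq:santalo}, we obtain
\[
W^2\le(4e)^dD\int_{\R^d}e^{-h_U(z)/2}\,dz=(8e)^d\,d!\,\V(U^\circ)\,D
\le(16\pi e)^dD .\qedhere
\]
\end{proof}

Now let $S$ consist of $d$ distinct colors, so that every transversal $\bv$ of
$S$ is a basis. Its \emph{apex} $x_\bv$ is the point with
$\ip{v_i}{x_\bv}=h_{K_i}(v_i)$ for all $i\in S$. For a generic $z$, define the
mean apex
\[
x_S(z)=\frac1{D(S)}\sum_{\bv:\ z\in\pos\bv}w(\bv)\,x_\bv .
\]
It takes finitely many values. Let $N_S$ be their convex hull.

\begin{lemma}\label{lem:apex}
For every generic $z$, we have $h_{N_S}(z)=\ip{x_S(z)}z$. For every color $j$,
\begin{equation}\label{eq:apex}
\sum_y\mu_j(y)\,h_{N_S}(-y)=\sum_{i\in S}\frac{D(S-i+j)}{D(S)} .
\end{equation}
\end{lemma}

\begin{proof}
A \emph{wall} is a color $i\in S$ together with a choice
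$\bu=(u_l)_{l\in S\setminus\{i\}}$ of one facet normal of each of the other
colors in $S$. Put $m(\bu)=\prod_l\mu_l(u_l)$.

Let $z$ cross one of our hyperplanes at a point $z_0$ that lies in no other. If
$z_0$ is on the boundary of a cone $\pos\bv$, then it is in the relative interior
of exactly one of its facets. So the cones that are entered or left fall into
groups, one for each wall with $z_0\in\pos\bu$.

Fix such a wall. Define $\nu$ by $\ip\nu y=\pm\det(y,\bu)$, with the sign chosen
so that $\nu$ points to the side that $z$ enters. For a facet normal $v$ of
$K_i$, the cone $\pos(v,\bu)$ is entered if $\ip\nu v>0$ and left if
$\ip\nu v<0$. By general position, $\ip\nu v\ne0$. If $q$ is a point with
$\ip{u_l}q=h_{K_l}(u_l)$ for all $l$, then
\[
x_{(v,\bu)}=q+\frac{h_{K_i}(v)-\ip vq}{\ip\nu v}\,\nu .
\]
By the first two identities in \eqref{eq:mink}, the contribution of this wall to
the jump of $D(S)x_S$ is
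\begin{equation}\label{eq:jump}
m(\bu)\sum_v\mu_i(v)\ip\nu v\,x_{(v,\bu)}=m(\bu)\,\nu .
\end{equation}

Let $z'$ and $z$ be generic. After a small perturbation of $z'$, the segment from
$z'$ to $z$ crosses the hyperplanes one at a time. Each vector $\nu$ met on the
way satisfies $\ip\nu z>0$. Hence $\ip{x_S(z')}z\le\ip{x_S(z)}z$, which proves
the first claim.

For the second, choose a generic $z$ such that, for every facet normal $y$ of
$K_j$, the ray $\{z-\tau y:\tau\ge0\}$ crosses the hyperplanes one at a time.
Almost every $z$ will do. For large $\tau$, the vector $z-\tau y$ is generic and
$x_S(z-\tau y)$ is constant, so the first claim gives
$h_{N_S}(-y)=\ip{x_S(z-\tau y)}{-y}$. The ray meets $\pos\bu$ exactly when
$z\in\pos(y,\bu)$. Adding up the jumps \eqref{eq:jump}, we get
\[
h_{N_S}(-y)=-\ip{x_S(z)}y+\frac1{D(S)}\sum_{i\in S}\
\sum_{\bu:\ z\in\pos(y,\bu)}m(\bu)\,|\det(y,\bu)| ,
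\]
where $\bu$ runs over the walls with omitted color $i$. Multiply by $\mu_j(y)$
and sum over $y$. The first term cancels by \eqref{eq:mink}, and the second
becomes the right-hand side of \eqref{eq:apex}.
\end{proof}

We now split the colors. Among all sets of $d$ distinct colors, let $S$ maximize
$D(S)$, and let $T$ be its complement. Fix $l\in S$, and choose $j\in T$
maximizing $D(T-j+l)$. By the choice of $S$,
\[
D(S-i+j)\le D(S)\qquad\text{for all }i\in S .
\]
For $i\in T\setminus\{j\}$, inequality \eqref{eq:exchange} with
$R=T\setminus\{i,j\}$ reads
\[
D(T-i+j)\,D(T-j+l)\le4\,D(T)\,D(T-i+l).
\]
By the choice of $j$, it follows that $D(T-i+j)\le4D(T)$. This is trivially true
for $i=j$ as well.

Put $N=N_S+N_T$. By \eqref{eq:mink} and \eqref{eq:apex},
\[
\V(N)^{1/d}\le\sum_y\mu_j(y)h_N(-y)\le d+4d .
\]
Hence $\V(N-N)\le(20d)^d$. By \eqref{eq:santalo}, the set $Z=(N-N)^\circ$
satisfies
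\begin{equation}\label{eq:Z}
\V(Z)\ge(c/d^2)^d .
\end{equation}
(If $N$ has empty interior, then $\V(Z)$ is infinite.)

Let $z$ be generic. Among the transversals of $S$ with $z\in\pos\bv$, choose one
at random with probability $w(\bv)/D(S)$. Independently, choose a transversal
$\bv'$ of $T$ with $-z\in\pos\bv'$ in the same way. Together they form a colorful
selection of $2d$ half-spaces. Write $z=\sum_{i\in S}a_iv_i$ and
$-z=\sum_{i\in T}a_iv_i'$. These weights satisfy the assumptions of
Lemma~\ref{lem:balanced}, with
\[
\beta=\ip{x_\bv-x_{\bv'}}z>0 .
\]
By Lemma~\ref{lem:apex}, the mean of $\beta$ is $g(z)=h_{N_S}(z)+h_{N_T}(-z)$.
As $g(-z)>0$ too, we have
\[
g(z)\le g(z)+g(-z)=h_{N-N}(z).
\]
By Markov's inequality, for every generic $z\in Z$ we have $\beta\le2$ with
probability at least $1/2$. Put
\[
Z(\bv,\bv')=\{z\in\pos\bv\cap(-\pos\bv') : \ip{x_\bv-x_{\bv'}}z\le2\}.
\]
Integrating over $z\in Z$ and using Lemma~\ref{lem:fat}, we obtain
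\begin{equation}\label{eq:average}
\frac12\V(Z)\le\sum_{\bv,\bv'}\frac{w(\bv)w(\bv')}{D(S)D(T)}\V(Z(\bv,\bv'))
\le C^{d}\max_{\bv,\bv'}\V(Z(\bv,\bv')).
\end{equation}

Finally, fix $\bv$ and $\bv'$, and let $A$ be the matrix from
Lemma~\ref{lem:balanced}(i). Every $z=\sum_{i\in S}a_iv_i$ in $Z(\bv,\bv')$
satisfies $\sum_{i\in S}a_i|Av_i|\le2$. So $Z(\bv,\bv')$ lies in the simplex with
vertices $0$ and $2v_i/|Av_i|$, $i\in S$. By Hadamard's inequality, the volume of
this simplex is
\[
\frac{2^d|\det\bv|}{d!\prod_{i\in S}|Av_i|}\le\frac{2^d}{d!\,\lambda^d}.
\]
Comparing this with \eqref{eq:Z} and \eqref{eq:average}, we conclude that
$\lambda\le Cd$. This proves the volume bound in Theorem~\ref{thm:2d}. The
statement on ellipsoids follows from \eqref{eq:ball}.

\subsection{Proofs of Corollaries~\ref{cor:sharp} and~\ref{cor:2d}}

By \eqref{eq:ball}, the intersection of every colorful selection of $2d$ sets
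contains an ellipsoid of volume $(c/\sqrt d)^d$. Rescale, and apply
Theorem~\ref{thm:sharp} or the volume bound of Theorem~\ref{thm:2d},
respectively.

\subsection{Proof of Proposition~\ref{prop:pentagon}}

Recall John's criterion \cite{John48}: $\Ball\subseteq K$ is the largest
ellipsoid in the convex body $K$ if and only if there are contact points $u_l$
and weights $c_l\ge0$ with $\sum c_lu_l=0$ and $\sum c_lu_lu_l^T=I_d$.

For the regular pentagon circumscribed about the unit disk, the only solution of
these equations is $c_1=\dots=c_5=2/5$. Hence, if one side is omitted, the other
four enclose an ellipse of area $\rho_0\pi$ with $\rho_0>1$.

Let $d=2m$, and consider the $5m$ half-spaces bounding the product of $m$ such
pentagons. By John's criterion, $\Ball$ is the largest ellipsoid in this product.
Any choice of $2d=4m$ half-spaces omits a side in at least $m/5$ of the factors.
So their intersection contains a product of ellipses, and with it an ellipsoid of
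volume at least $\rho_0^{m/5}\omega_d$. Take $\rho=\rho_0^{1/10}$, and intersect
each half-space with a large ball to obtain convex bodies.

\end{document}
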